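# An exact index theorem for unitary representations of su(p,q|n) and the orthosymplectic superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which virtual unitary representations of $\mathfrak{su}(p,q|n)$ have vanishing Witten indices. Except for $\mathfrak{sl}(2|2)$, they are exactly the combinations generated by long multiplets and continuous deformation, and every counting index is an integer combination of the coefficients of two fixed Witten indices. For $\mathfrak{sl}(2|2)$ this is false. We also describe the image of the index map, allow infinitely many short multiplets, compute the index of every square-zero supercharge, and treat the orthosymplectic families.

## 1. Introduction

### The problem

Let $\mathfrak g=\mathfrak{sl}(m|n)$, with $m=p+q\ge2$, $n\ge1$ and real form $\mathfrak{su}(p,q|n)$. A *unitary module* is an algebraic direct sum of simple unitarizable highest weight supermodules. A simple one is *long* if it is typical, and *short* otherwise. At the unitarity bound, long modules converge to a direct sum of short ones (Proposition 3). We call this sum a *threshold module*.

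Let $K$ be the Grothendieck group of finite-length unitary modules, with $[\Pi M]=-[M]$ for the parity shift $\Pi$. Let $\mathcal R\subset K$ be generated by the long and threshold modules. If $n=\min(p,q)=1$, we also include in $\mathcal R$ the *slides*, which are differences of two members of a continuous family of short modules (§4). An *index* is a homomorphism $K/\mathcal R\to\mathbb Z$.

Schmidt and Walcher [SW] define a *KMMR index* as an additive, continuous, integer-valued function on unitary modules with finitely many short summands. It vanishes on long modules [SW, Lemma 5.1.2] and is constant in continuous families. So every KMMR index with $I(\Pi M)=-I(M)$ is an index in our sense. This sign condition is needed in any comparison with Witten indices, since they all satisfy it.

For a nonzero odd $Q$ with $[Q,Q]=0$, the *BPS space* is the kernel of $[Q,Q^*]$. The *Witten index* $W_Q$ is its supercharacter under the reduced algebra $\mathfrak g_Q$ (see §6).

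### Previous results

Kinney, Maldacena, Minwalla and Raju [KMMR] showed that two Witten indices capture all indices of $\mathfrak{su}(2,2|n)$. Bhattacharya, Bhattacharyya, Minwalla and Raju [BBMR] treated the superconformal algebras in dimensions 3, 5 and 6. Both papers work from explicit lists of recombination rules (cf. [DO]). We take from them the idea of expanding the index in supercharacters of $\mathfrak g_Q$.

For general $(p,q|n)$, the main theorem of [SW, Theorem 5.2.7] states that a KMMR index is a real linear combination of Witten indices. Its proof treats one simple module at a time, and both the supercharge and the coefficient depend on that module. It does not determine the kernel or the image of the index map.

The simple unitary modules are classified in [GV]; see also [GPRZ, S1]. Schmidt [S2] proved that the BPS space of a simple module is zero or simple when $[Q,Q^*]$ acts semisimply. Hoyt and Reif [HR] found the kernel and image of the analogous map for all finite-dimensional modules, where unitarity plays no role.

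### New results

In §2 we fix two odd root vectors $Q_L,Q_R$, omitting $Q_L$ if $p=0$ and $Q_R$ if $q=0$. Their BPS spaces $D_LM$ and $D_RM$ are unitary modules over $\mathfrak{su}(p-1,q|n-1)$ and $\mathfrak{su}(p,q-1|n-1)$. Write $K_L,K_R$ for the Grothendieck groups of these algebras, and $W_L,W_R$ for the two Witten indices.

**Theorem A.** Assume $(m,n)\neq(2,2)$ in (a)–(c).

(a) A class $\xi\in K$ satisfies $W_L(\xi)=W_R(\xi)=0$ if and only if $\xi\in\mathcal R$.

(b) There are unique expansions $W_L(M)=\sum w_L^\nu(M)\chi_\nu$ and $W_R(M)=\sum w_R^\nu(M)\chi_\nu$ in irreducible unitary supercharacters. The indices are exactly the functions
$$I(M)=\sum_\nu a_\nu w_L^\nu(M)+\sum_\nu b_\nu w_R^\nu(M),$$
where $a_\nu,b_\nu$ are arbitrary integers independent of $M$.

(c) If $p,q\ge1$ and $n\ge2$, there is an exact sequence
$$0\to\mathcal R\to K\xrightarrow{(D_L,D_R)}K_L^{\rm int}\oplus K_R^{\rm int}\xrightarrow{(u,v)\mapsto D_Ru-D_Lv}K_{LR}.$$
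Here $K_{LR}$ is the Grothendieck group of $\mathfrak{su}(p-1,q-1|n-2)$. The groups $K_L^{\rm int}$ and $K_R^{\rm int}$ are spanned by the simple modules whose label $\beta_L$, respectively $\beta_R$ (§2), lies in $\mathbb Z\cup\{\infty\}$.

(d) If $(m,n)=(2,2)$, some index is nonzero on a simple module all of whose Witten indices vanish.

By (d), $\mathfrak{sl}(2|2)$ must also be excluded from [SW, Theorem 5.2.7].

The next theorem allows infinitely many short summands, as occur in field theory. Call a unitary module *discrete* if its states of conformal dimension below any given bound span a finite-dimensional space. A *spin-statistics rule* prescribes the parity of a state as a function of its weight, compatibly with the parities of the roots.

**Theorem B.** Let $p,q\ge2$. For discrete modules $\mathcal H,\mathcal H'$ the following are equivalent.

(i) $W_L(\mathcal H)=W_L(\mathcal H')$ and $W_R(\mathcal H)=W_R(\mathcal H')$ as formal supercharacters.

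(ii) There are discrete sums $\mathcal A,\mathcal A'$ of long and threshold modules such that $\mathcal H\oplus\mathcal A\cong\mathcal H'\oplus\mathcal A'$ after deleting pairs $L\oplus\Pi L$.

If these conditions hold and $\mathcal H,\mathcal H'$ obey the same spin-statistics rule, no deletion is needed. After adding long modules, $\mathcal H$ and $\mathcal H'$ are then joined by a continuous path of discrete unitary modules along which only conformal dimensions vary.

It was observed in [SW, §0.4], for $\mathfrak{su}(1,1|1)$, that $W_Q$ can jump as $Q$ varies. We determine all such jumps. Let $V=V_0\oplus V_1$ be the defining representation. Its Hermitian form has $p$ negative and $q$ positive squares on $V_0$. Put $U_Q=(Q+Q^*)V_1\subset V_0$.

**Theorem C.** Let $M$ be simple and unitary, and take BPS spaces in its Hilbert completion.

(a) Suppose $U_Q$ is nondegenerate, with $k_-$ negative and $k_+$ positive squares. Then the BPS space of $Q$ is conjugate to the closure of $D_L^{k_-}D_R^{k_+}M$. In particular, $W_Q$ depends only on $(k_-,k_+)$.

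(b) If $U_Q$ is degenerate and $M$ is nontrivial, the BPS space is zero.

**Theorem D.** Let $q\ge2$. Theorems A(a), A(b) and B hold with a single supercharge for $\mathfrak{osp}(N|2q,\mathbb R)$, $N\ge3$, and for $\mathfrak{osp}^*(2q|2n)$, $n\ge1$. They hold with two supercharges for $\mathfrak{osp}(2|2q,\mathbb R)$.

A short module turns out to be determined by its BPS space and one further number. Counting BPS states therefore gives the recombination rules in every rank. The index map then becomes the incidence map of a graph, whose components we can describe.

## 2. BPS states of a simple module

In §§2–3 we work with $\mathfrak G=\mathfrak{gl}(p|n|q)=\mathfrak{gl}(V)$ and allow smaller ranks. The space $V$ has the ordered basis
$$l_1,\dots,l_p,\ f_1,\dots,f_n,\ r_1,\dots,r_q,$$
in which only the $f_a$ are odd. This basis is orthogonal for a Hermitian form $\eta$ with $\eta(l_i,l_i)=-1$ and $\eta(f_a,f_a)=\eta(r_j,r_j)=1$. Let $X^*$ be the $\eta$-adjoint of $X$. On a unitary module, $X^*$ acts as the adjoint of $X$.

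We use the upper triangular Borel subalgebra. Let $E_{ab}$ be the matrix units, and let $\epsilon_a$ be dual to $E_{aa}$. Write $\mathfrak G=\mathfrak u^-\oplus\mathfrak k\oplus\mathfrak u^+$ with $\mathfrak k=\mathfrak{gl}(p)\oplus\mathfrak{gl}(n)\oplus\mathfrak{gl}(q)$.

A real weight $\Lambda=(x|y|z)$ is *dominant* if each block is weakly decreasing with integer differences. Highest weights of unitary modules are dominant. Let $F_\Lambda$ be the simple even $\mathfrak k$-module of highest weight $\Lambda$. Let $M(\Lambda)$ be the module induced from it along $\mathfrak k\oplus\mathfrak u^+$, and $L(\Lambda)$ its simple quotient. As a $\mathfrak k$-module, $M(\Lambda)\cong S(\mathfrak u^-)\otimes F_\Lambda$, where $S$ is the supersymmetric algebra.

Reversing the basis and applying minus the supertranspose gives a $*$-isomorphism $\mathfrak{gl}(p|n|q)\cong\mathfrak{gl}(q|n|p)$, which reverses and negates weights. So every definition or statement about $R$ has a mirror image for $L$.

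The $\rho$-shifted coordinates of $\Lambda$ are
$$\tilde x_i=x_i+p-i,\qquad \tilde y_a=-y_a+a-1,\qquad \tilde z_j=z_j+n-j.$$
By the Harish-Chandra isomorphism [CW, §2.2], the central character determines the sums $\sum\tilde x_i^k+\sum\tilde z_j^k-\sum\tilde y_a^k$. Hence it determines the rational function
$$\phi_\Lambda(u)=\frac{\prod_i(u-\tilde x_i)\prod_j(u-\tilde z_j)}{\prod_a(u-\tilde y_a)}.$$
The weight is *typical* if no cancellation occurs. Thus typicality depends only on the central character.

**Lemma 1.** If $\Lambda$ is dominant and typical, and $\tilde x_i\le\tilde z_j$ for all $i,j$, then $M(\Lambda)$ is simple.

*Proof.* A nonzero proper submodule contains a singular vector. Its weight $\mu$ is a $\mathfrak k$-highest weight of $S^{>0}(\mathfrak u^-)\otimes F_\Lambda$, so $\mu-\Lambda$ is a nonempty sum of roots of $\mathfrak u^-$. In passing from $\Lambda$ to $\mu$, therefore, either $\sum\tilde x_i$ strictly decreases or $\sum\tilde z_j$ strictly increases.

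But $\phi_\mu=\phi_\Lambda$, so the multiset $\{\tilde x_i,\tilde z_j\}$ is unchanged. For $\Lambda$, the $\tilde x_i$ are its $p$ smallest elements and the $\tilde z_j$ are its $q$ largest. This is a contradiction. ∎

For $n\ge1$ put
$$\beta_L=-x_1-y_1,\quad \beta_R=y_n+z_q,\quad h_L=\#\{i:x_i<x_1\},\quad h_R=\#\{j:z_j>z_q\},$$
with $\beta_L=\infty$ if $p=0$ and $\beta_R=\infty$ if $q=0$. Let $\mathcal C$ be the set of dominant weights with $\beta_L>p-1$ and $\beta_R>q-1$. Define $\overline{\mathcal C}$ by the weak inequalities. These are equivalent to
$$\tilde x_p<\dots<\tilde x_1\le\tilde y_1<\dots<\tilde y_n\le\tilde z_q<\dots<\tilde z_1.\tag{1}$$

By [GV, Theorem 6], a dominant $\Lambda$ is unitary if and only if
$$\beta_L\in\{h_L,\dots,p-1\}\cup(p-1,\infty]\quad\text{and}\quad\beta_R\in\{h_R,\dots,q-1\}\cup(q-1,\infty].\tag{2}$$
We use this classification only for Theorem A(c). Elsewhere we prove what we need, so that the arguments carry over to §7.

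Call a unitary weight *$R$-short* if $\beta_R\le q-1$, and *$L$-short* if $\beta_L\le p-1$. Put $Q_R=E_{f_nr_q}$ and $Q_L=E_{l_1f_1}$. The elements
$$\Xi_R=[Q_R,Q_R^*]=E_{f_nf_n}+E_{r_qr_q},\qquad \Xi_L=[Q_L,Q_L^*]=-E_{l_1l_1}-E_{f_1f_1}$$
are nonnegative on unitary modules. Define $D_R=\ker\Xi_R$ and $D_L=\ker\Xi_L$. The centralizer of $\Xi_R$ is $\mathfrak G_R\oplus\mathfrak{gl}(1|1)$, where $\mathfrak G_R=\mathfrak{gl}(p|n-1|q-1)$.

Grade $\mathfrak G$ by $\operatorname{ad}\Xi_R$. The root vectors of negative degree in $\mathfrak u^-$ are the odd vectors $E_{r_jf_n}$ with $j<q$, each of degree $-1$. Those of degree zero are $E_{r_qf_n}$ and the ones in $\mathfrak G_R$. So the lowest eigenvalue of $\Xi_R$ on $M(\Lambda)$ is $\beta_R-(q-1)$. The eigenspace has the same weights and parities as
$$S(\mathfrak u^-\cap\mathfrak G_R)\otimes{\textstyle\bigwedge}(\mathbb CE_{r_qf_n})\otimes E_{r_1f_n}\cdots E_{r_{q-1}f_n}\otimes F'.\tag{3}$$
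Here $F'\subset F_\Lambda$ is the simple $(\mathfrak k\cap\mathfrak G_R)$-module generated by the highest vector.

**Proposition 2.** Let $n,q\ge1$ and let $L(\Lambda)$ be unitary. If $\beta_R>q-1$, then $D_RL(\Lambda)=0$. Otherwise $\beta:=\beta_R\in\{h_R,\dots,q-1\}$, and $D_RL(\Lambda)\cong\Pi^\beta L(\Lambda_R)$, where
$$\Lambda_R=(x\,|\,y_1,\dots,y_{n-1}\,|\,z_1+1,\dots,z_\beta+1,z_{\beta+1},\dots,z_{q-1}).$$
Moreover, $E_{r_qr_q}$ acts on this space by the scalar $z_q$.

*Proof.* The first claim follows from the eigenvalue computation above. Assume $\beta\le q-1$.

Use odd reflections [CW, §1.4] to move $f_n$ successively past $r_1,\dots,r_{q-1}$. Step $j$ leaves the current highest vector $v$ unchanged if its $f_n$- and $r_j$-coordinates sum to zero. Otherwise it replaces $v$ by $E_{r_jf_n}v$.

After $k$ nontrivial steps, $\Xi_Rv=(\beta-k)v$, so $\beta-k\ge0$. If step $j$ comes next, it is trivial exactly when $(\beta-k)+(z_j-z_q)=0$. This means $k=\beta$ and $z_j=z_q$, and then all later steps are trivial too. If no step is trivial, then $\beta=q-1$. In both cases $\beta\in\{h_R,\dots,q-1\}$, and exactly the first $\beta$ steps are nontrivial. The final vector lies in $\ker\Xi_R$ and is a $\mathfrak G_R$-highest vector of weight $\Lambda_R$. It has parity $\beta$ and $r_q$-coordinate $z_q$.

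It remains to prove simplicity (cf. [S2]). A nonzero $v\in\ker\Xi_R$ is killed by all elements of negative degree, and it generates $L(\Lambda)$. By PBW it generates $\ker\Xi_R$ under $\mathfrak G_R\oplus\mathfrak{gl}(1|1)$. So $\ker\Xi_R$ is simple over this algebra. By positivity, $Q_R$ and $Q_R^*$ act on it by zero. Hence $E_{r_qr_q}$ acts by a scalar, and the space is simple over $\mathfrak G_R$. ∎

An $R$-short weight has $\tilde y_n=\tilde z_{\beta+1}$, so it is atypical. Thus a unitary weight is long exactly when it lies in $\mathcal C$.

An $R$-short $\Lambda$ is recovered from $\nu=\Lambda_R=(x|y'|z')$ and the *parameter* $t=z_q$ by
$$\Lambda=R(\nu,t):=(x\,|\,y',\,b-t\,|\,z'_1-1,\dots,z'_b-1,t,\dots,t),\qquad b=\#\{j:z'_j>t\}.\tag{4}$$
Here $b=\beta_R$, and $z'_j-t\in\mathbb Z_{\ge0}$ for all $j$. If $R(\nu,t)$ and $R(\nu,t')$ are two such weights with $t<t'$, then (4) gives three facts.

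- **(F1)** $R(\nu,t)$ has $\beta_R=q-1$.
- **(F2)** In passing from $t$ to $t'$, the coordinate $y_n$ strictly decreases and $\sum z_j$ strictly increases.
- **(F3)** $t'-t\in\mathbb Z$, unless $n=q=1$.

When $\beta_R=q-1$, define
$$\sigma_R\Lambda=R(\Lambda_R,z_q+1)=\Lambda+\sum_{j>h_R}(\epsilon_{r_j}-\epsilon_{f_n}).$$
The mirror definitions give $\Lambda_L$ and $\sigma_L$, with parameter $s=-x_1$. For $n\ge2$, the $L$- and $R$-operations involve disjoint coordinates, so they commute.

## 3. Recombination

Put $\zeta=(-\tfrac1p,\dots,-\tfrac1p\,|\,0\,|\,\tfrac1q,\dots,\tfrac1q)$, extended by zero on the root spaces. If $p,q\ge1$, adding a multiple of $\zeta$ changes only the conformal dimension.

**Proposition 3.** Let $m,n\ge1$.

(a) If $\Lambda\in\mathcal C$, then $M(\Lambda)=L(\Lambda)$ is unitary.

(b) Let $\Lambda\in\overline{\mathcal C}$. The modules $L(\Lambda+\tau\zeta)$, $\tau>0$, can be realized on a fixed graded inner product space so that their matrix coefficients are continuous in $\tau$ and converge as $\tau\to0$. The limit is a unitary module $A(\Lambda)$ with the character of $M(\Lambda)$.

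(c) We have
$$A(\Lambda)\cong\bigoplus_{(i,j)}\Pi^{\,i(p-h_L)+j(q-h_R)}L(\sigma_L^i\sigma_R^j\Lambda).\tag{5}$$
The sum is over those $(i,j)\in\{0,1\}^2$ with $i=0$ unless $\beta_L=p-1$, with $j=0$ unless $\beta_R=q-1$, and with $(i,j)\ne(1,1)$ if $n=1$.

(d) The classes of $D_LA(\Lambda)$ and $D_RA(\Lambda)$ are zero.

*Proof.* **Positivity.** Fix $\Lambda\in\overline{\mathcal C}$. Identify all the $M(\Lambda+\tau\zeta)$ with $U(\mathfrak u^-)\otimes F_\Lambda$, graded by the root lattice. On each graded piece, which is finite-dimensional, the contravariant Hermitian form has a Gram matrix $G(\tau)$ polynomial in $\tau$. It is nondegenerate for $\tau>0$, by (1) and Lemma 1.

We find its signature by the standard contraction to oscillators. An element $X\in\mathfrak u^-$ raises PBW length by at most one. The element $X^*$ acts as $B_0+\tau B_1$, where $B_0$ does not raise length and $B_1$ lowers it. The leading term of $B_1$ is the superderivation $Y\mapsto\zeta([X^*,Y])$.

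Rescale the monomials of length $k$ by $\tau^{-k/2}$. As $\tau\to\infty$, the operators $\tau^{-1/2}X$ and $\tau^{-1/2}X^*$ tend to creation and annihilation operators on $S(\mathfrak u^-)\otimes F_\Lambda$. So the rescaled Gram matrix tends to the Fock form attached to the positive definite form $\zeta([X^*,Y])$ on $\mathfrak u^-$. Hence $G(\tau)$ is positive definite for large $\tau$, and therefore for all $\tau>0$. This proves (a).

**The limit.** Apply Gram–Schmidt in each graded piece. In the resulting orthonormal bases, the matrix coefficients are continuous semialgebraic functions of $\tau>0$. For an odd root vector $X$ and a unit weight vector $v$,
$$\|Xv\|^2+\|X^*v\|^2=\langle v,[X,X^*]v\rangle,$$
and the right side is affine in $\tau$. Even root vectors are brackets of odd ones. So every matrix coefficient is bounded near $0$, and being semialgebraic, it has a limit.

On a given graded piece, each commutation or adjointness relation involves finitely many coefficients. The relations therefore pass to the limit, which proves (b). The central character also passes to the limit. By unitarity, $A(\Lambda)$ is a direct sum of simple highest weight modules. Their parities are determined by their weights.

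**The summands.** If $\Lambda\in\mathcal C$, then $A(\Lambda)=L(\Lambda)$. Otherwise the central character is atypical, so every summand is $L$-short or $R$-short.

If $\beta_R>q-1$, then $D_RA(\Lambda)=0$ and no summand is $R$-short. Suppose $\beta_R=q-1$. By (3), $D_RA(\Lambda)$ has the character of two copies of $M(\Lambda_R)$ of opposite parity, on which $E_{r_qr_q}$ acts by $z_q$ and $z_q+1$. This proves (d). Characters determine multiplicities, so Proposition 2 and (4) also give the following.

> $(*)$ The $R$-short summands of $A(\Lambda)$ have highest weights $R(\nu,z_q)$ and $R(\nu,z_q+1)$, where $\nu$ runs with multiplicity over the highest weights of the composition factors of $M(\Lambda_R)$.

The shifted coordinates of $\Lambda_R$ are those in (1), with the pair $\tilde y_n=\tilde z_q$ deleted. If $\beta_L>p-1$ or $n=1$, Lemma 1 shows that $M(\Lambda_R)$ is simple. The $R$-short summands then have highest weights $\Lambda$ and $\sigma_R\Lambda$. Together with the mirror statement, this proves (5) unless $n\ge2$ and both bounds are attained.

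In that last case, $\Lambda_R$ attains only its $L$-bound. By the case just proved, $M(\Lambda_R)$ has two composition factors, with highest weights $\Lambda_R$ and $\sigma_L\Lambda_R$. By $(*)$, the $R$-short summands are the four listed in (5). By symmetry, the $L$-short summands are the same four. ∎

Up to parity, the threshold modules are the $A(\Lambda)$ with $\Lambda\in\overline{\mathcal C}\setminus\mathcal C$.

## 4. Proof of Theorem A

We now restrict to $\mathfrak g=\mathfrak{sl}(V)$. Every nonzero $\mathfrak g$-submodule of $L(\Lambda)$ contains a nonzero vector killed by all positive root vectors. Such vectors lie on the highest weight line. So $L(\Lambda)$ stays simple, and $K$ is free on the unitary weights modulo $\mathbb R\cdot\mathrm{str}$, where $\mathrm{str}=(1,\dots,1|-1,\dots,-1|1,\dots,1)$.

The labels $\beta,h$ and the operations of §2 respect this quotient. Choosing a representative of $\nu$ fixes a representative of each $\Lambda$ with $\Lambda_R=\nu$, so (F1)–(F3) still apply.

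If $p,q\ge1$, the *energy*
$$e(\Lambda)=\tfrac1q\sum z_j-\tfrac1p\sum x_i$$
is well defined on the quotient. It is the conformal dimension, up to normalization. Each of $\sigma_L,\sigma_R$ raises it by at least $1/m$.

If $n=q=1$, a *slide* is the difference of two members of the family $L(x|-t|t)$, $t>x_1+p-1$, with $x$ fixed. By (5), these modules have character $\operatorname{ch}M(x|-t|t)/(1+e^{\epsilon_{r_1}-\epsilon_{f_1}})$, so their weights vary continuously with $t$. Slides for $n=p=1$ are the mirror images.

### The kernel and the cokernel

**Proposition 4.** If $(m,n)\ne(2,2)$, the map $D=(D_L,D_R):K\to K_L\oplus K_R$ has kernel $\mathcal R$ and free cokernel.

*Proof.* Propositions 2 and 3(d) give $D\mathcal R=0$. Long modules lie in $\mathcal R$, so we discard them.

Form a bipartite graph whose vertices are the classes $\Lambda_L$ and the classes $\Lambda_R$. A weight that is short on both sides is an *edge* from $\Lambda_L$ to $\Lambda_R$. A weight that is short on only one side is a *half-edge*, attached to one vertex. By Proposition 2, $D$ is the incidence map of this graph, with signs.

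Suppose the signs can be removed by changing the signs of basis elements. A connected component then contributes $0$ to the cokernel if it has a half-edge. Otherwise it contributes $\mathbb Z$, because its image consists of the vectors whose $L$- and $R$-coefficients have equal sums. So to prove freeness it suffices to remove the signs.

**Case 1: $n\ge2$ or $pq=0$.** If $pq=0$ there are no edges. If $n\ge2$, then $\Lambda_R$ has the same $\beta_L$ as $\Lambda$, and $\Lambda_L$ has the same $\beta_R$. In either situation no vertex meets both an edge and a half-edge, so we treat the two kinds separately.

*Half-edges.* Let $\xi\in\ker D$ be supported on half-edges $R(\nu,t)$ at one vertex, and let $T$ be the largest parameter occurring. By (F1), a half-edge with $t<T$ lies in $\overline{\mathcal C}$. By (5), it is congruent modulo $\mathcal R$, up to sign, to the half-edge with parameter $t+1$. Using (F3), we get $\xi\equiv c[L(R(\nu,T))]$. Then $D\xi=0$ forces $c=0$. The signs on half-edges can clearly be removed.

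*Edges.* For an edge $\Lambda$, put $\kappa=(\Lambda_L)_R=(\Lambda_R)_L$. This class is constant on components. It has $m+n-4$ coordinates, and this number is positive because $(m,n)\ne(2,2)$. So a representative of $\kappa$ fixes representatives of all edges and vertices over $\kappa$.

The numbers $x_i,-y_a,z_j$ of an edge are all congruent modulo $\mathbb Z$, so we may take these representatives integral. By (4), an edge over $\kappa$ is determined by $(s,t)=(-x_1,z_q)\in\mathbb Z^2$. Its vertex $\Lambda_R$ corresponds to $s$, and its vertex $\Lambda_L$ corresponds to $t$. Put
$$[s,t]=(-1)^{\beta_L+\beta_R}[L(\Lambda)],\qquad u_t=(-1)^{\beta_R}[L(\Lambda_L)],\qquad v_s=(-1)^{\beta_L}[L(\Lambda_R)].$$
These are well defined, since $\beta_R$ depends only on $t$ and $\beta_L$ only on $s$. Then
$$D[s,t]=(u_t,v_s),\qquad D_Ru_t=D_Lv_s=[L(\kappa)].\tag{6}$$
This removes the signs.

Let $\xi\in\ker D$ be supported over $\kappa$, and let $S,T$ be the largest values of $s,t$ occurring. An edge with $s<S$ and $t<T$ attains both bounds, by (F1) and its mirror applied to the edge's two vertices. By (5), it can be replaced modulo $\mathcal R$ by a combination of $[s+1,t]$, $[s,t+1]$ and $[s+1,t+1]$.

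Do this in increasing order of $s+t$, until every term has $s=S$ or $t=T$. For $s<S$, the coefficient of $v_s$ in $D\xi$ is now the coefficient of $[s,T]$, which therefore vanishes. Likewise the coefficient of $[S,t]$ vanishes for $t<T$. Finally, so does that of $[S,T]$. Hence $\xi\in\mathcal R$.

**Case 2: $n=1$ and $p,q\ge1$.** Let $\xi\in\ker D$. If $q=1$, use slides to arrange that every $R$-short weight in $\xi$ has $\beta_L\in\mathbb Z$. Do the mirror operation if $p=1$. Now the parameters occurring at any one vertex differ by integers, and the steps below preserve this property. Let $e_{\max}$ be the largest energy occurring in $\xi$.

Take $\Lambda$ of least energy in the support. If $\Lambda$ is $R$-short, then $D_R\xi=0$ forces another weight of the support to meet the vertex $\Lambda_R$. By (F2), that weight has a larger parameter. Hence $\beta_R(\Lambda)=q-1$ by (F1), and $e(\sigma_R\Lambda)\le e_{\max}$ by (F2). The same holds for $L$, so $\Lambda\in\overline{\mathcal C}$.

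Subtract a multiple of $[A(\Lambda)]$ to remove $\Lambda$ from the support. Since $n=1$, this introduces at most the two weights $\sigma_L\Lambda$ and $\sigma_R\Lambda$. Their energies lie in $[e(\Lambda)+1/m,\,e_{\max}]$. The process therefore terminates, and $\xi\in\mathcal R$.

To remove the signs, we show that the graph is a forest. Suppose it has a cycle, and let $\Lambda$ be an edge of least energy on it. By (F2), the neighbouring edges of the cycle at $\Lambda_L$ and $\Lambda_R$ have larger parameters than $\Lambda$. The neighbour at $\Lambda_L$ gives $\beta_L(\Lambda)=p-1$, by the mirror of (F1). The neighbour at $\Lambda_R$ has the same $x$ as $\Lambda$ and a smaller $y_1$. So it has $\beta_L>p-1$ and is not an edge, a contradiction. In a forest, the signs can be removed inductively, starting from a root of each tree. ∎

### From modules to supercharacters

For $\mathfrak{sl}(k|k)$, supercharacters of simple modules need not be linearly independent. We therefore need the following lemma.

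**Lemma 5.** Let $m\ge1$, $n\ge0$ and $(m,n)\ne(1,1)$. Then the supercharacter map $\operatorname{sch}$ is injective on $K$.

*Proof.* Suppose $m\neq n$ or $p,q\ge1$. Then there is a supertraceless real diagonal matrix with strictly decreasing entries. To find one, start from any strictly decreasing diagonal matrix. In the first case add a scalar; in the second, raise the first entry or lower the last. All positive roots are positive on this matrix, so the usual highest weight argument gives independence.

By mirror symmetry, the remaining case is $p=0$ and $n=q=k\ge2$. Here $\operatorname{sch}A(\Lambda)=\Delta\cdot\operatorname{ch}F_\Lambda$, where $\Delta=\prod(1-e^{-\alpha})\neq0$, the product being over the odd positive roots. So $\operatorname{sch}$ is injective on $\mathcal R$. It suffices to show that $\operatorname{sch}\xi=0$ implies $\xi\in\mathcal R$.

Let $k=2$. Repeated application of $\sigma_R$ takes a short weight to one with $\beta_R=0$, because the parameter $t$ in (4) is bounded by $z_1'$. So $K/\mathcal R$ is generated by the modules $S_c=L(c,0|0,0)$, $c\in\mathbb Z_{\ge0}$. Up to parity, $S_c$ is the $c$-th super exterior power of $V$, and the identity matrix acts on it by $c$.

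On the torus $\operatorname{diag}(a,a^{-1}|b,b^{-1})$, put $\delta=a+a^{-1}-b-b^{-1}$. Then $\Delta=\delta^2$, whereas
$$\sum_c u^c\operatorname{sch}S_c=\frac{(1-ub)(1-u/b)}{(1-ua)(1-u/a)}=1+\frac{u\,\delta}{(1-ua)(1-u/a)}.$$
No $\operatorname{sch}S_c$ is divisible by $\delta^2$. Write $\xi=\sum n_c[S_c]+\xi'$ with $\xi'\in\mathcal R$, and separate the terms by the eigenvalue of the identity matrix. Then $\operatorname{sch}\xi=0$ forces every $n_c=0$. This also shows that the $S_c$ form a basis of $K/\mathcal R$.

Let $k\ge3$. The operator $Q_R+Q_R^*$ is an odd automorphism of each positive eigenspace of $\Xi_R$, and it commutes with the even part of $\mathfrak G_R$. So $\operatorname{sch}D_R\xi$ is the restriction of $\operatorname{sch}\xi$, and it vanishes. By induction on $k$, we get $D_R\xi=0$. Proposition 4 then gives $\xi\in\mathcal R$. ∎

### Conclusion of the proof

**Parts (a) and (b).** Lemma 5 applies to the reduced algebras. So $W_L,W_R$ carry the same information as $D_L,D_R$, and (a) follows from Proposition 4. An index is a homomorphism on $K/\mathcal R\cong\operatorname{im}D$. Since the cokernel is free, it extends to $K_L\oplus K_R$. The values of the extension on the basis are the integers $a_\nu,b_\nu$. Conversely, every formula of this kind vanishes on $\mathcal R$.

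**Part (c).** Every vertex $\Lambda_R$ belongs to $K_R^{\rm int}$. Conversely, let $\nu=(x|y'|z')$ label a basis element of $K_R^{\rm int}$. Take $t=z'_{q-1}$ if $q\ge2$, and $t=-y'_{n-1}$ if $q=1$. For $R(\nu,t)$, the difference $y_{n-1}-y_n$ equals $\beta_R(\nu)-h_R(\nu)$ in the first case and $0$ in the second. So $R(\nu,t)$ is dominant, and it is unitary by (2). With the mirror statement, the vertices form a basis of $K_L^{\rm int}\oplus K_R^{\rm int}$.

A vertex meeting half-edges lies in $\operatorname{im}D$ and is killed by the last map of the sequence. Now let $(s,t)$ and $(s',t')$ be edges over the same $\kappa$, with $t\le t'$. The weight with parameters $(s,t')$ is dominant by (F2), and it satisfies (2). It is therefore an edge meeting both. So the edges over $\kappa$ form one component. By (6), the image of this component is cut out by the equation $D_Ru=D_Lv$. This proves (c).

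**Part (d).** For $\mathfrak{su}(1,1|2)$, write the unitary weights as $(d,\beta_L,\beta_R)$, with $d=y_1-y_2\in\mathbb Z_{\ge0}$ and $\beta_L,\beta_R\ge0$. In (5), each $\sigma$ raises $d$ by one, keeps both $\beta$'s and changes the parity. Let $I$ vanish on long modules, and put
$$I(L(d,0,0))=d,\qquad I(L(d,\beta,0))=I(L(d,0,\beta))=-1\quad(\beta>0).$$
On a threshold module, $I$ takes the value $-1+1=0$ or $d-2(d+1)+(d+2)=0$. So $I$ is an index, analogous to the helicity supertrace of [MMS]. It is also continuous as $\beta\to0$: telescoping (5) shows that $\operatorname{sch}L(d,\beta,0)$ tends to $\operatorname{sch}L(d,0,0)-\operatorname{sch}L(d+1,0,0)$.

Take $M=L(d,\beta,0)$ with $\beta>0$. Then $D_LM=0$. The space $D_RM$ is a $(1|1)$-dimensional module over $\mathfrak{sl}(1|1)$, whose Cartan subalgebra acts by scalars, so its supercharacter is zero. By Theorem C, proved independently in §6, all Witten indices of $M$ vanish. Yet $I(M)=-1$.

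For the compact form, $[V]=\pm[S_1]$ is part of a basis of $K/\mathcal R$, so some index is nonzero on $V$. Its BPS spaces are $\mathbb C^{1|1}$ and $0$, and both have zero supercharacter. ∎

## 5. Proof of Theorem B

Let $\widehat K$ be the group of formal sums $\sum c_\Lambda[L(\Lambda)]$ with finitely many terms below each energy. A discrete module has a class in $\widehat K$.

Since $p,q\ge2$, energy is also defined for the reduced algebras. Proposition 2 gives $e(\Lambda_R)\ge e(\Lambda)$ and $e(\Lambda_L)\ge e(\Lambda)$. So $D$ extends termwise to $\widehat K\to\widehat K_L\oplus\widehat K_R$, and the formal Witten indices are defined. The supercharacter is injective on $\widehat K_L$ and $\widehat K_R$, because its part of lowest energy is a finite combination of the independent characters $\operatorname{ch}F_\nu$.

Thus (i) says that $D\xi=0$ for $\xi=[\mathcal H]-[\mathcal H']$. Proposition 3(d) shows that (ii) implies (i).

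Assume (i). The difference $[A(\Lambda)]-[L(\Lambda)]$ has at most three terms, each of energy at least $e(\Lambda)+1/m$. Working upwards in energy, we obtain
$$\xi=\sum_{\Lambda\in\overline{\mathcal C}}c_\Lambda[A(\Lambda)]+\xi'.$$
Here the sum is finite below each energy, and $\xi'\in\widehat K$ is supported outside $\overline{\mathcal C}$. Also $D\xi'=0$.

Suppose $\xi'\ne0$, and take $\Lambda$ of least energy in its support. By symmetry assume $\beta_R<q-1$. By (F1) and (F2), every other weight with the same $\Lambda_R$ has smaller energy. So $L(\Lambda_R)$ has a nonzero coefficient in $D_R\xi'$, a contradiction. Hence $\xi'=0$. Sorting the $A(\Lambda)$ by the sign of $c_\Lambda$ gives (ii).

Given a spin-statistics rule, choose the parity of each $A(\Lambda)$ to obey it before sorting. Each simple module then occurs with only one parity, so $\mathcal H\oplus\mathcal A\cong\mathcal H'\oplus\mathcal A'$. Deform every $A(\Lambda)$ in $\mathcal A$ through $L(\Lambda+\tau\zeta)$, $0<\tau\le1$, as in Proposition 3(b). Do the same separately for $\mathcal A'$. Energies only increase, so all these modules are discrete. Joining the two paths at $\tau=0$ gives the required path. ∎

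## 6. Proof of Theorem C

Let $G$ be the simply connected group with Lie algebra $\mathfrak{su}(p,q)\oplus\mathfrak{su}(n)$. We use two standard facts [N]. The completion of $M$ carries a unitary representation of $G$. Every even $X=X^*$ is essentially self-adjoint on $M$, since the vectors of $M$ are analytic.

The BPS space of $Q$ is the kernel of the closure of $\Xi=[Q,Q^*]$. When $U_Q$ is nondegenerate, the reduced algebra is $\mathfrak g_Q=\mathfrak{sl}(\ker_V(Q+Q^*))$.

Put $C=(Q+Q^*)|_{V_1}$. Choose an orthonormal basis $u_1,\dots,u_n$ of $V_1$ diagonalizing the form $\eta(C\cdot,C\cdot)$. The vectors $v_i=Cu_i$ are pairwise orthogonal and span $U_Q$. Write $u^*=\eta(u,\cdot)$ and put $Q_i=v_iu_i^*$.

An odd self-adjoint matrix is determined by its restriction to $V_1$. Hence $Q+Q^*=\sum(Q_i+Q_i^*)$. Squaring this matrix identity gives
$$\Xi=\sum_i\Xi_i,\qquad \Xi_i=[Q_i,Q_i^*]=v_iv_i^*+\eta(v_i,v_i)\,u_iu_i^*.\tag{7}$$
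Each $\Xi_i$ is nonnegative on $M$. The space $U_Q$ is degenerate exactly when some $v_i$ is nonzero and null.

Note also that $U_Q\ne0$. Otherwise $Q^*=-Q$, so $Q^*Q=0$. Positivity of $\eta$ on $V_1$ then gives $QV_0=0$, and hence $Q=0$.

**(a)** Suppose no nonzero $v_i$ is null. By Witt's theorem, we can conjugate by an element of $G$ so that the pairs $(v_i,u_i)$ with $v_i\ne0$ become, up to scalars,
$$(l_j,f_j)\quad(1\le j\le k_-),\qquad(r_{q-j},f_{n-j})\quad(0\le j<k_+).$$
The nonzero $\Xi_i$ become positive multiples of
$$-E_{l_jl_j}-E_{f_jf_j}\qquad\text{and}\qquad E_{f_{n-j}f_{n-j}}+E_{r_{q-j}r_{q-j}}.$$
These are nonnegative and diagonal in an orthonormal weight basis of $M$. So the kernel of the closure of $\Xi$ is the closure of their joint kernel, which is $D_L^{k_-}D_R^{k_+}M$. The same conjugation carries $\mathfrak g_Q$ to the corresponding reduced algebra.

**(b)** Suppose $v_1\ne0$ is null, and let $\psi$ be a BPS vector. Choose $\psi_k\in M$ with $\psi_k\to\psi$ and $\Xi\psi_k\to0$. For $w\in M$, Cauchy–Schwarz and (7) give
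$$|\langle\psi_k,\Xi_1w\rangle|^2\le\langle\psi_k,\Xi\psi_k\rangle\,\langle w,\Xi_1w\rangle\to0.$$
So $\psi\perp\Xi_1M$.

Conjugating by a lift of an element of $S(U(p)\times U(q))$, which preserves $M$, we may assume that $v_1$ is a multiple of $l_1+r_q$. Then $\Xi_1$ is a positive multiple of $H+P+P^*$, where
$$H=E_{r_qr_q}-E_{l_1l_1},\qquad P=-E_{r_ql_1},\qquad [P^*,P]=H,\qquad [H,P]=2P.$$
On $M=L(\Lambda)$ we have $H\ge z_q-x_1=\beta_L+(y_1-y_n)+\beta_R$. If this bound is zero, Proposition 2 gives $h_L=h_R=0$, so $\Lambda\in\mathbb R\cdot\mathrm{str}$ and $M$ is trivial. So the bound is positive.

Under this copy of $\mathfrak{sl}_2$, the module $M$ is therefore an orthogonal sum of modules with bases $(P^kw)_{k\ge0}$. Here $P^*w=0$, $Hw=\lambda w$ with $\lambda>0$, and $\|w\|=1$. We have $\|P^kw\|^2=k!\,\lambda(\lambda+1)\cdots(\lambda+k-1)$.

Let $\sum c_kP^kw$ be the component of $\psi$ in one summand. Orthogonality to $\Xi_1M$ says that
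$$c_{k-1}+(\lambda+2k)c_k+(k+1)(\lambda+k)c_{k+1}=0\qquad(k\ge0,\ c_{-1}=0).$$
Hence $c_k=(-1)^kc_0/k!$. The squared norm of the component is
$$|c_0|^2\sum_{k\ge0}\frac{\lambda(\lambda+1)\cdots(\lambda+k-1)}{k!}.$$
For $k\ge1$ the $k$-th term is at least $\lambda/k$, so the series diverges. Thus $c_0=0$ in every summand, and $\psi=0$. ∎

**Two supercharges are necessary.** Let $p,q\ge1$ and $(m,n)\ne(2,2)$. Take $M=L(\Lambda)$ with $\beta_R=q-1$ and $\beta_L>p-1$. Then $W_R(M)\ne0$, while $D_LM=0$ and $\Lambda_R$ is typical. By Theorem C, only supercharges with $(k_-,k_+)=(0,1)$ detect $M$. The mirror example requires $(1,0)$. So no single supercharge can replace the pair in Theorem A.

## 7. Proof of Theorem D

Let $\mathfrak g\subset\mathfrak{gl}(q|N|q)$ be the subalgebra preserving an even bilinear form whose Gram matrix is antidiagonal with entries $\pm1$. We take the form symmetric on one of $V_0,V_1$ and skew on the other. This subalgebra is $*$-stable. The two choices give $\mathfrak{osp}(N|2q,\mathbb R)$ and $\mathfrak{osp}^*(2q|N)$.

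The algebra $\mathfrak g$ inherits a Borel subalgebra and a decomposition $\mathfrak u^-\oplus\mathfrak k\oplus\mathfrak u^+$. Here $\mathfrak k=\mathfrak k_F\oplus\mathfrak{gl}(q)$, with $\mathfrak k_F=\mathfrak{so}(N)$ or $\mathfrak{sp}(N)$ respectively. We define $K$, $\mathcal R$ and indices as before, without slides.

Put $n=\lfloor N/2\rfloor$, and rename the last $n$ odd basis vectors $f_1,\dots,f_n$. Weights are $(y|z)=\sum y_a\epsilon_{f_a}+\sum z_j\epsilon_{r_j}$. The roots of $\mathfrak u^-$ are
$$\epsilon_{r_j}\pm\epsilon_{f_a},\qquad \epsilon_{r_j}\ \ (N\text{ odd}),\qquad \epsilon_{r_i}+\epsilon_{r_j}\ \ (i\ne j\text{ for }\mathfrak{osp}^*).$$
Dominant weights satisfy $-|y_1|\ge y_2\ge\dots\ge y_n$ for $\mathfrak k_F=\mathfrak{so}(2n)$, and $0\ge y_1\ge\dots\ge y_n$ otherwise.

The Levi subalgebra $\mathfrak{gl}(0|n|q)$ supplies $Q_R$, $\Xi_R$ and $\beta_R=y_n+z_q$. The centralizer of $\Xi_R$ is $\mathfrak g_R\oplus\mathfrak{gl}(1|1)$, where $\mathfrak g_R$ is the algebra of the same family with parameters $(N-2,q-1)$.

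If $\mathfrak k_F=\mathfrak{so}(2)$, interchanging the two odd basis vectors gives a mirror symmetry $y\mapsto-y$. This yields a second supercharge $Q_L$, with $\beta_L=z_q-y$. In this case we read $p=q$ in the mirror statements.

Define $\mathcal C$ by requiring each available $\beta$ to exceed $q-1$, and $\overline{\mathcal C}$ by the weak inequalities. Put $\zeta=(0|1,\dots,1)$ and $e=\frac1q\sum z_j$. We check each step of the earlier argument.

**Lemma 1.** The shifted coordinates are
$$\tilde y_a=-y_a+a-1+c,\qquad\tilde z_j=z_j+n-j+c,$$
where $c=0,\frac12,1$ for $\mathfrak k_F=\mathfrak{so}(2n),\mathfrak{so}(2n+1),\mathfrak{sp}(2n)$. This includes $n=0$. The central character determines $\prod(u-\tilde z_j^2)/\prod(u-\tilde y_a^2)$ [CW, §2.2], and typicality again means that nothing cancels.

Each root of $\mathfrak u^-$ raises some $\tilde z_j$ and lowers none. If all $\tilde z_j\ge0$, adding a nonempty sum of such roots strictly increases $\sum\tilde z_j^2$. So $M(\Lambda)$ is simple whenever $\Lambda$ is typical and all $\tilde z_j\ge0$. In place of (1), the set $\overline{\mathcal C}$ is given by
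$$\tilde z_1>\dots>\tilde z_q\ge\max_a|\tilde y_a|,\tag{8}$$
and the last inequality is strict exactly on $\mathcal C$.

**Proposition 2.** By the list of roots, the roots of $\mathfrak u^-$ of negative $\Xi_R$-degree are again $\epsilon_{r_j}-\epsilon_{f_n}$ with $j<q$. Those of degree zero are $\epsilon_{r_q}-\epsilon_{f_n}$ and those of $\mathfrak g_R$. The positive roots of $\mathfrak k$ have degree at most zero. So (3) holds.

All the odd reflections in the proof take place inside the Levi subalgebra. The simplicity argument uses only PBW and $\Xi_R\ge0$. Hence Proposition 2, formula (4) and (F1)–(F3) hold unchanged. Since $q\ge2$, (F3) has no exception.

**Proposition 3.** The form $\zeta([X^*,Y])$ on $\mathfrak u^-$ is a positive multiple of the restriction of the form for $\mathfrak{gl}(q|N|q)$, so it is positive definite. The odd part generates $\mathfrak g$. Thus the construction of $A(\Lambda)$, part (d) and statement $(*)$ all carry over.

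If $\beta_R=q-1$, the shifted coordinates of $\Lambda_R$ are obtained by deleting $\tilde y_n=\tilde z_q$. By (8), $M(\Lambda_R)$ is simple. So $A(\Lambda)$ is the sum of $L(\Lambda)$ and one further module $\Pi^{q-h_R}L(\sigma\Lambda)$ for each bound attained, where $\sigma$ is the corresponding operator $\sigma_R$ or $\sigma_L$.

**Proposition 4.** With one supercharge there are only half-edges, and the first part of Case 1 applies. For $\mathfrak{osp}(2|2q,\mathbb R)$, the recombination rule has the form (5) with $n=1$. By (F2), both $e$ and $\beta_L=z_q-y$ strictly increase with the parameter $t$ in $R(\nu,t)$. Each $\sigma$ raises $e$ by at least $1/q$. Together with (F1) and (F3), these are the facts used in Case 2, so that argument applies.

**Conclusion.** The Cartan subalgebra of $\mathfrak g_R$ contains an element on which all positive roots are positive, so its irreducible supercharacters are independent. Theorems A(a) and A(b) follow as in §4. Finally, $e(\Lambda_R)\ge e(\Lambda)$ still holds, so §5 proves Theorem B. ∎
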